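\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\est}{est}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pHalt}{$p$-\textsc{Halt}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\title{The complexity of the splitting number\\ on graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The splitting number of a graph is the least number of vertex splits that make it planar. We prove that computing it is NP-hard on graphs of pathwidth five, and even on bipartite graphs that become a disjoint union of paths when four vertices are deleted. We also study graphs of vertex cover number $k$. For every fixed $k$ there is a linear-time algorithm, but it depends on a threshold that no computable function of $k$ bounds. We prove that a \emph{single} algorithm running in polynomial time for every fixed $k$ exists if and only if propositional logic has a p-optimal proof system, and that the problem is not fixed-parameter tractable in $k$ if NP contains a P-bi-immune language.
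\end{abstract}

\section{Introduction}

There are many ways to measure how far a graph is from being planar. One can count the crossings in a drawing, or the vertices or edges that have to be deleted. One can also \emph{split} a vertex, that is, replace it by two copies and hand each of its edges to one of them. The least number of splits that makes a graph planar is its \emph{splitting number}. This invariant goes back to work of Hartsfield, Jackson and Ringel in the 1980s~\cite{HJR,JR}. Since splitting removes crossings without discarding any edge, it is also used to draw biological and social networks (see~\cite{NSTVWW}).

Computing the splitting number is NP-hard, even for cubic graphs~\cite{FFM}. For a hard graph problem, one of the first things to ask is whether bounded treewidth helps, and for related measures the answer is known. Vertex deletion and edge deletion to a planar graph take linear time on graphs of bounded treewidth~\cite{ALS}. So does testing whether a graph can be made planar with a fixed number of copies of each vertex~\cite{Eppstein}. The crossing number is NP-hard on graphs of bounded pathwidth~\cite{HK}, but it is fixed-parameter tractable in the vertex cover number~\cite{HS}.

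To our knowledge, the complexity of the splitting number has been open both for bounded treewidth and for bounded vertex cover number. The known algorithms need a bound on the number of splits, in total or per vertex, and already $K_{3,n}$ needs about $n/2$ of them. This paper answers both questions. The underlying phenomenon is that the many copies of a few vertices can serve as the corners of a large triangulated sphere, so that a very simple graph can encode a hard gluing problem.

\subsection{Vertex Splitting Problems}

We write $\spl(G)$ for the splitting number of a graph $G$, and $n$ for its number of vertices.

\begin{problem}
The \textsc{Splitting Number} (SN) problem:\\
Input: A graph $G$ and an integer $b$.\\
Question: Is $\spl(G)\le b$?
\end{problem}

A graph with a vertex cover of size $k$ has pathwidth at most $k$, so the next problem concerns a much narrower family of inputs than the graphs of bounded treewidth.

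\begin{problem}
The \textsc{Splitting Number by Vertex Cover} (SN-VC) problem:\\
Input: A graph $G$ and an integer $b$.\\
Parameter: The vertex cover number $k$ of $G$.\\
Question: Is $\spl(G)\le b$?
\end{problem}

\subsection{Our Results}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{4.6cm}|p{6.6cm}|l|}
\hline
Input graphs & Complexity of the splitting number & Reference\\ \hline\hline
Cubic & NP-complete & \cite{FFM}\\ \hline
Pathwidth $\le 5$ and feedback vertex number $\le 4$ & \textbf{NP-complete} & Theorem~\ref{thm:np}\\ \hline
Vertex cover number $\le k$, for a fixed $k$ & \textbf{Linear time} & Theorem~\ref{thm:linear}\\ \hline
Vertex cover number $k$, one algorithm for all $k$ & \textbf{Time $f(k)n^{g(k)}$ if and only if a p-optimal proof system exists} & Corollary~\ref{cor:poptimal}\\ \cline{2-3}
 & \textbf{Not FPT if NP contains a P-bi-immune language} & Theorem~\ref{thm:vc}\\ \hline
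\end{tabular}
\caption{The complexity of the splitting number. Entries in bold are proved in this paper. The functions $f$ and $g$ need not be computable.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists our results. The first shows that, unless $\mathrm{P}=\mathrm{NP}$, there is no polynomial-time algorithm for graphs of treewidth five. The remaining ones determine the complexity of SN-VC by showing that it is equivalent to a parameterized halting problem.

Our linear-time algorithm applies one reduction rule: if more than a certain number of vertices have the same neighborhood, delete two of them and adjust the answer. We prove that a correct threshold exists for every $k$. We also prove, with no complexity assumption, that the least correct threshold is not bounded by any computable function of $k$.

\subsection{Related Work}

\paragraph*{Vertex Splitting}
The splitting number is known for complete graphs~\cite{HJR} and for complete bipartite graphs, where $\spl(K_{p,q})=\lceil (p-2)(q-2)/2\rceil$ for $p,q\ge 2$~\cite{JR}. N\"ollenburg et al.~\cite{NSTVWW} showed that SN is non-uniformly fixed-parameter tractable in the number of splits, and a uniform algorithm is given in~\cite{CH}. Splitting into other graph classes is studied, for example, in~\cite{BPR,FS}. The result closest to our question is that of Eppstein et al.~\cite{Eppstein} on bounded treewidth. It bounds the number of copies of each vertex by a constant, which makes the problem expressible in monadic second-order logic.

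\paragraph*{Gluing Disks into Spheres}
Kharlampovich, Lysenok, Myasnikov and Touikan~\cite{KLMT} proved that solving quadratic equations over free groups is NP-hard, by turning a bin packing instance into labeled disks that must be glued into a sphere. We use the same plan for Theorem~\ref{thm:np}, and our counting argument is a geometric form of a computation in a wreath product, as in~\cite{UW}. Our contribution is to express such gluing problems by vertex splitting, with disks that are encoded by paths and use only four colors.

\paragraph*{Non-Uniform Algorithms}
Van Bevern et al.~\cite{BKKNS} used Dickson's lemma to bound the number of twins that matter for planar supports of hypergraphs, and we use it in the same way. The parameterized halting problem and its connection to proof systems were studied by Chen and Flum~\cite{CF09,CF10,CFslice,CF12}. We quote their characterization of p-optimal proof systems, and our use of sparse inputs in the proof of Theorem~\ref{thm:vc} follows their lower bound for that problem~\cite{CF09}.

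\section{Background}

\subsection{Graphs and Detachments}

Input graphs are finite and simple. A \defn{detachment} of $G$ is a graph $H$ with a surjection $V(H)\to V(G)$ that induces a bijection $E(H)\to E(G)$. The preimages of a vertex are its \defn{copies}. The graphs obtained from $G$ by $b$ splits are exactly its detachments with $|V(G)|+b$ vertices, so
\[
\spl(G)=\min\{\,|V(H)|-|V(G)| : H\text{ is a planar detachment of }G\,\}.
\]
Splitting $G$ into a matching and isolated vertices shows that $\spl(G)\le 2|E(G)|$. Distinct neighbors of a vertex of $H$ are copies of distinct vertices of $G$, and $H$ is bipartite whenever $G$ is. We use the following standard consequence of Euler's formula.

\begin{lemma}\label{lem:euler}
A simple bipartite plane graph $H$ with at least four vertices has at most $2|V(H)|-4$ edges. If equality holds, then $H$ is connected, has minimum degree at least two, and each of its faces is bounded by a $4$-cycle.
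\end{lemma}

A \defn{path decomposition} of $G$ is a sequence of vertex sets, called \defn{bags}, such that each edge lies in some bag and each vertex lies in a nonempty interval of bags. The \defn{pathwidth} is the least possible size of a largest bag, minus one. It is an upper bound on the treewidth. The \defn{feedback vertex number} and the \defn{vertex cover number} are the least numbers of vertices whose deletion leaves a forest and an edgeless graph, respectively.

\subsection{Group Presentations}

Fix a finite group presentation with nonempty, cyclically reduced relators. The \defn{area} of a word $w$ that represents the identity is the least $A$ such that $w$ is freely equal to a product of $A$ conjugates of relators and their inverses. The group has \defn{polynomial Dehn function} if this area is bounded by a polynomial in the length of $w$. This property does not depend on the finite presentation. The \defn{presentation complex} has one vertex, a loop for each generator and a polygon attached along each relator. Its fundamental group is the presented group.

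We need three results. The first two can be found in~\cite[Chapters IV and V]{LS}.

\begin{lemma}[van Kampen]\label{lem:vk}
Let $w$ be a nonempty, cyclically reduced word that represents the identity and has area $A$. Then there is a connected plane multigraph, with edges directed and labeled by generators, whose outer face reads $w$ and which has at most $A$ bounded faces, each reading a relator or its inverse.
\end{lemma}

\begin{lemma}[Britton]\label{lem:britton}
Let $C$ be a subgroup of a group $\Gamma_0$. Let $\Gamma$ be obtained from $\Gamma_0$ by adding a generator $s$ and relations saying that $s$ commutes with a generating set of $C$. Then an element of $\Gamma_0$ commutes with $s$ in $\Gamma$ if and only if it lies in $C$.
\end{lemma}

\begin{theorem}[Birget, Ol'shanskii, Rips and Sapir {\cite[Theorem 1.1]{BORS}}]\label{thm:bors}
Every finitely generated group whose word problem is in NP is a subgroup of a finitely presented group with polynomial Dehn function.
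\end{theorem}

\subsection{The Parameterized Halting Problem}

Consider a problem with input size $n$ and parameter $k$. A \defn{uniform XP algorithm} is a single algorithm that solves it in time $f(k)n^{g(k)}$, where $f$ and $g$ are arbitrary functions. It is a \defn{uniform FPT algorithm} if $g$ is constant, and an \defn{FPT algorithm} if moreover $f$ is computable. We may always take $f$ and $g$ to be nondecreasing.

\begin{problem}
The parameterized halting problem (\pHalt):\\
Input: A nondeterministic Turing machine $M$ and an integer $n$ in unary.\\
Parameter: The size of $M$.\\
Question: Does $M$ accept the empty input in at most $n$ steps?
\end{problem}

For a fixed machine this problem is trivial, since one only has to compare $n$ with a constant. Whether it has a uniform XP algorithm is a well-known open problem, and a positive answer would give a logic for polynomial time (see~\cite{CMY}).

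A \defn{proof system} is a polynomial-time function whose range is the set of propositional tautologies. It is \defn{p-optimal} if the proofs of every other proof system can be translated into it in polynomial time. The existence of such a system has been open since the work of Kraj\'{\i}\v{c}ek and Pudl\'ak~\cite{KP}.

\begin{theorem}[Chen and Flum~\cite{CF10,CF12}]\label{thm:cf}
A p-optimal proof system exists if and only if \pHalt{} has a uniform XP algorithm.
\end{theorem}

Finally, a language is \defn{P-bi-immune} if neither it nor its complement has an infinite subset in P. It is a standard hypothesis that NP contains such a language (see~\cite{CMY}).

\section{Algorithms}\label{sec:algorithms}

We describe the algorithms for SN-VC informally in Section~\ref{sec:overview} and prove them correct in the rest of the section.

\subsection{Overview of the Algorithms}\label{sec:overview}

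Throughout this section, $G$ comes with a fixed vertex cover $X$. For $S\subseteq X$, the \defn{class} of $S$ is the set of vertices outside $X$ whose neighborhood is $S$, and $n_S$ is its size. Vertices in the same class are \defn{twins}. The graph is determined by $G[X]$ and the numbers $n_S$. Put
\[
\gamma(S)=\max\{|S|-2,\,0\}
\qquad\text{and}\qquad
\lin(G)=\frac12\sum_{S\subseteq X} n_S\,\gamma(S).
\]

Euler's formula says that each vertex in the class of $S$ costs about $\gamma(S)/2$ splits. Two twins can be drawn as mirror images of each other, and together they cost no more than $\gamma(S)$. Hence the difference between $\spl(G)$ and $\lin(G)$ is bounded from below and never increases when a pair of twins is added. It must therefore stabilize, and once it has, pairs of twins can be deleted without losing information.

For fixed $|X|$, this reduces every input to one of finitely many graphs. The argument does not tell us \emph{when} the difference stabilizes. Our second algorithm gets around this with queries to \pHalt.

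\subsection{Adding Twins}

Let $G+S$ be the graph obtained from $G$ by adding two vertices with neighborhood $S$.

\begin{lemma}\label{lem:twins}
If $n_S\ge 1$, then $\spl(G+S)\le\spl(G)+\gamma(S)$.
\end{lemma}
\begin{proof}
Let $H$ be a smallest planar detachment of $G$, and let $d=|S|$. If $d\le 1$, we add two isolated or pendant vertices to $H$. So let $d\ge 2$, and let $v$ be in the class of $S$.

We may assume that some copy of $v$ has degree at least two. Otherwise $v$ has at least $d$ copies. Delete them all, and add a star whose center is a new copy of $v$ and whose leaves are an existing copy of one vertex of $S$ and new copies of the other $d-1$. This gives a planar detachment of $G$ that is no larger than $H$.

Embed $H$ in the plane. Two consecutive edges around that copy of $v$ lead to copies $x,x'$ of two distinct vertices of $S$, and $x$ and $x'$ lie on a common face. Draw in this face a $K_{2,d}$ in which one side consists of the two new vertices, and the other consists of $x$, $x'$ and new copies of the remaining $d-2$ vertices of $S$. This is possible because $K_{2,d}$ stays planar when the edge $xx'$ is added. We obtain a planar detachment of $G+S$ with $d-2$ more splits.
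\end{proof}

\begin{lemma}\label{lem:lower}
We have $\spl(G)\ge\lin(G)-|X|$.
\end{lemma}
\begin{proof}
Let $I$ be the set of vertices outside $X$ of degree at least three, and let $H$ be a planar detachment of $G$. Let $H'$ consist of all copies of the vertices in $X\cup I$ and of all edges at copies of vertices in $I$. The graph $H'$ is bipartite and planar, so it has at most $2|V(H')|$ edges. It has $\sum_{v\in I}\deg v=2\lin(G)+2|I|$ edges. Therefore
\[
|V(H)|-|V(G)|\ \ge\ |V(H')|-|I|-|X|\ \ge\ \lin(G)-|X|.\qedhere
\]
\end{proof}

Define the \defn{excess} of $G$ by $\ex(G)=2\bigl(\spl(G)-\lin(G)+|X|\bigr)$. By Lemma~\ref{lem:lower} it is a nonnegative integer. Since $\lin(G+S)=\lin(G)+\gamma(S)$, Lemma~\ref{lem:twins} says that
\begin{equation}\label{eq:monotone}
\ex(G+S)\le\ex(G)\qquad\text{whenever } n_S\ge 1.
\end{equation}

\subsection{Safe Thresholds}\label{sec:thresholds}

For an integer $T\ge 1$, the \defn{truncation} $G_T$ is obtained by deleting pairs of vertices from each class of size at least $T+2$ until $T$ or $T+1$ vertices remain. It gives the estimate
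\[
\est_T(G)=\spl(G_T)+\lin(G)-\lin(G_T).
\]
By~\eqref{eq:monotone} we have $\spl(G)\le\est_T(G)$, with equality if and only if $\ex(G_T)=\ex(G)$. We call $T$ \defn{safe for $k$} if equality holds for all $G$ and $X$ with $|X|\le k$. If $T$ is safe, then so is every $T'\ge T$, because $\ex(G)\le\ex(G_{T'})\le\ex(G_T)$.

\begin{lemma}\label{lem:safe}
For every $k$, some $T$ is safe for $k$.
\end{lemma}
\begin{proof}
Up to isomorphism there are finitely many possibilities for $(G_1,X)$ with $|X|\le k$. Fix one of them, with $r$ nonempty classes. The graphs with this truncation are the graphs $G(j)$ for $j\in\N^r$, where $j_S$ pairs of twins are added to the class of $S$. By~\eqref{eq:monotone}, for each $q\in\{0,\dots,\ex(G_1)\}$ the set
\[
U_q=\{\,j\in\N^r:\ex(G(j))\le q\,\}
\]
is upward closed. By Dickson's lemma~\cite{Dickson}, every subset of $\N^r$ has finitely many minimal elements. Let $J$ bound all coordinates of all minimal elements of these sets, over all $q$ and all choices of $(G_1,X)$, and let $T=2J+2$.

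Take $G=G(j)$ and $q=\ex(G)$. Then $G_T=G(j')$, where $j'_S\ge\min\{j_S,J\}$ for every $S$. A minimal element of $U_q$ that lies below $j$ therefore also lies below $j'$. Hence $\ex(G_T)\le\ex(G)$, and equality follows from~\eqref{eq:monotone}.
\end{proof}

We write $\theta(k)$ for the least $T$ that is safe for $k$.

\subsection{Running Time Analysis}

If $G$ has vertex cover number $k$, then the endpoints of a maximal matching form a vertex cover $X$ with $|X|\le 2k$. Both algorithms begin by computing this cover and the numbers $n_S$.

\begin{theorem}\label{thm:linear}
For every fixed $k$, there is an algorithm that computes the splitting number of graphs of vertex cover number at most $k$ in linear time.
\end{theorem}
\begin{proof}
Let $T=\theta(2k)$. The graph $G_T$ has constant size, so $\spl(G_T)$ can be found by exhaustive search in constant time. Output $\est_T(G)$.
\end{proof}

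\begin{theorem}\label{thm:uniform}
If \pHalt{} has a uniform XP algorithm, then so does SN-VC. The same holds for uniform FPT algorithms.
\end{theorem}
\begin{proof}
Let $p=|X|$. For $T\ge 1$, let $M_{p,T}$ be the following nondeterministic machine. It guesses a graph $G'$, a vertex cover of $G'$ of size at most $p$, and a detachment $H'$ of $G'$. It accepts if $H'$ is planar and $|V(H')|-|V(G')|<\est_T(G')$. The finitely many values $\spl(G'_T)$ are computed by exhaustive search when the machine is built, and are stored in it.

A smallest planar detachment of $G'$ has at most $|V(G')|+2|E(G')|$ vertices. So there are an absolute constant $d$ and a number $q$, computable from $p$ and $T$, with this property: if some $G'$ with $n$ vertices has $\spl(G')<\est_T(G')$, then $M_{p,T}$ accepts in at most $qn^d$ steps.

For $T=1,2,\dots$, we ask whether $M_{p,T}$ accepts in at most $qn^d$ steps. At the first negative answer we output $\est_T(G)$. This is correct, as otherwise $G$ itself would make the machine accept in time. The machine $M_{p,\theta(p)}$ never accepts, so we make at most $\theta(p)$ queries. The sizes of the machines in these queries are bounded by a function of $p$, which gives the claimed running times.
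\end{proof}

\section{Lower Bounds}\label{sec:lower}

This section proves the following two theorems.

\begin{theorem}\label{thm:np}
SN is NP-complete, even on bipartite graphs that become a disjoint union of paths when four vertices are deleted. In particular, it is NP-complete on graphs of pathwidth at most five and feedback vertex number at most four.
\end{theorem}

\begin{theorem}\label{thm:vc}
The following hold.
\begin{enumerate}
\item If SN-VC has a uniform XP algorithm, then so does \pHalt. The same holds for uniform FPT algorithms.
\item If NP contains a P-bi-immune language, then SN-VC has no FPT algorithm.
\item The threshold $\theta$ is not bounded by any computable function.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:cf}, \ref{thm:uniform} and~\ref{thm:vc} together give the characterization announced in the introduction.

\begin{corollary}\label{cor:poptimal}
SN-VC has a uniform XP algorithm if and only if a p-optimal proof system exists.
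\end{corollary}

The proofs consist of three parts.
\begin{enumerate}
\item Show that the splitting number detects whether given colored triangles can be glued into a sphere (Section~\ref{sec:puzzles}).
\item Encode bin packing by long strips of triangles in four colors (Section~\ref{sec:pathwidth}).
\item Encode an unbounded search by loose triangles, in a number of colors that does not depend on the length of the search (Section~\ref{sec:cover}).
\end{enumerate}

\subsection{Triangle Puzzles}\label{sec:puzzles}

A \defn{puzzle} $P$ consists of $t\ge 1$ triangles and a set of ties. The corners of each triangle carry three distinct colors, and $X$ denotes the set of colors that occur. A \defn{tie} is a pair of triangles that have \emph{exactly} two colors in common. In each of its two triangles, it \defn{occupies} the side with these two colors. We require that no side is occupied by two ties.

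An \defn{assembly} of $P$ divides all $3t$ sides into pairs with equal colors, in such a way that the two sides occupied by a tie form a pair. Gluing each pair, with the colors matching, yields a closed surface. Note that the triangles have no prescribed orientation. The puzzle is \defn{solvable} if some assembly yields a sphere.

The graph $G(P)$ has a vertex for each color, each triangle and each tie. A triangle is adjacent to its three colors, and a tie is adjacent to its two triangles. This graph is bipartite, with the triangles on one side.

\begin{lemma}\label{lem:puzzle}
We have $\spl(G(P))\ge t/2+2-|X|$, with equality if and only if $P$ is solvable.
\end{lemma}
\begin{proof}
Let $u$ be the number of ties. Then $G(P)$ has $|X|+t+u\ge4$ vertices and $3t+2u$ edges. By Lemma~\ref{lem:euler}, every planar detachment has at least $3t/2+u+2$ vertices. This proves the inequality.

Suppose that an assembly yields a sphere. By Euler's formula, the corners of the triangles are glued into $t/2+2$ points, each of which has one color. Put a vertex inside each triangle and join it to the three corners. For each tie, put a vertex on the glued side and join it to the vertices of its two triangles. This is a planar detachment of $G(P)$ with $t/2+2-|X|$ splits.

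Conversely, suppose that a plane detachment $H$ attains the bound. By Lemma~\ref{lem:euler}, it is connected, has minimum degree at least two, and all its faces are bounded by $4$-cycles.

Consider a tie $e$ between triangles $v$ and $w$. It has degree two, so it has a single copy. Let $v'$ and $w'$ be the copies of $v$ and $w$ adjacent to it. The two faces at $e$ are bounded by cycles $e\,v'x\,w'$ and $e\,v'x'w'$. We have $x\ne x'$, since otherwise $H$ would be a $4$-cycle, while it has at least eight edges. So $x$ and $x'$ are copies of two distinct common neighbors of $v$ and $w$ other than $e$. A second tie between $v$ and $w$ would occupy the same sides as $e$, so there is none. Hence $x$ and $x'$ are copies of the two colors shared by $v$ and $w$.

It follows that every copy of a triangle is adjacent to at least two copies of colors. We have just seen this for copies adjacent to a tie, and for the others it follows from the minimum degree. A triangle has only three edges to colors, so no triangle is split.

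Now delete all ties from $H$. Deleting $e$ merges its two faces, which contain no other tie, into one face bounded by $v\,x\,w\,x'$. In the remaining plane graph every triangle has degree three, and every face is bounded by a $4$-cycle through two triangles and two copies of colors. In each face, draw the diagonal between the two copies of colors. The diagonals cut the sphere into $t$ triangular regions, one around each triangle of $P$, with the correct colors at the corners. For each tie, the two occupied sides lie on the same diagonal $xx'$. This is an assembly of $P$ that yields a sphere.
\end{proof}

We also need the classical move that cancels two consecutive sides of a polygon.

\begin{lemma}\label{lem:fold}
Let $D$ be a disk glued from colored triangles. Suppose that the cyclic sequence of colors on its boundary can be reduced to length two by repeatedly replacing consecutive colors $c,c',c$ by $c$. Then the boundary sides of $D$ can be glued in pairs, with matching colors, to form a sphere.
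\end{lemma}
\begin{proof}
If the boundary has length at least four, folding the two sides that read $c,c',c$ onto each other gives a disk with the shortened boundary. If it has length two, gluing its two sides gives a sphere.
\end{proof}

\subsection{Graphs of Bounded Pathwidth}\label{sec:pathwidth}

We reduce from the following problem. It is NP-complete, as it contains the strongly NP-complete problem \textsc{3-Partition}~\cite{GJ}.

\begin{problem}
The \textsc{Exact Bin Packing} problem:\\
Input: Positive integers $a_1,\dots,a_r$, $B$ and $m\ge 2$, in unary, with $\sum_j a_j=mB$.\\
Question: Can the $a_j$ be divided into $m$ groups, each of sum $B$?
\end{problem}

\subsubsection{Main Ideas of the Reduction}

Ties let us join triangles into rigid strips, and each strip is just a path in $G(P)$. We build one strip for each item and one long strip that contains all $m$ bins. An item of size $a$ fits along a stretch of length $a$ in any bin.

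The danger is that an item could be glued partly to one bin and partly to another. To prevent this, we put a short twisted piece between consecutive bins. It forces the bins to lie at different values of a height function on the sphere, while each item stays at one height. The two sides of the twisted piece read the same closed walk of colors, so they can be glued to each other once the items are in place.

\subsubsection{The Strips}

The colors are $z,0,1,2$. A \defn{rung} is an ordered pair of distinct colors, a left one and a right one. A \defn{strip} is given by a sequence of rungs in which consecutive rungs differ in exactly one entry. Two consecutive rungs span a triangle, and consecutive triangles are tied along the rung between them. Gluing the tied sides turns the strip into a disk. Its boundary consists of the first rung, the last rung, a \defn{left side} and a \defn{right side}.

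We use two blocks, each of which starts and ends with the rung $(z,0)$:
\begin{align*}
\text{the \defn{turn}:}\quad &(z,0),\ (z,1),\ (z,2),\ (z,0);\\
\text{the \defn{step}:}\quad &(z,0),\ (1,0),\ (2,0),\ (2,z),\ (2,1),\ (0,1),\ (z,1),\ (z,2),\ (z,0).
\end{align*}
Table~\ref{tab:blocks} lists their triangles and sides. Blocks are concatenated by identifying the last rung of one with the first rung of the next. Consecutive triangles always have different color sets, also where two blocks meet, so all ties are legal.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l||l|l|l|}
\hline
Block & Colors of the triangles & Left side & Right side\\ \hline
Turn & $z01,\ z12,\ z02$ & $z$ & $0,1,2,0$\\ \hline
Step & $z01,\ 012,\ z02,\ z12,\ 012,\ z01,\ z12,\ z02$ & $z,1,2,0,z$ & $0,z,1,2,0$\\ \hline
\end{tabular}
\caption{The two blocks. The left side of a turn is a single corner.}
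\label{tab:blocks}
\end{table}

The puzzle $P$ consists of $r+1$ strips. The $j$th \defn{item strip} consists of $a_j$ turns. The \defn{main strip} consists of $m$ \defn{bins} of $B$ turns each, with one step between any two consecutive bins. In total there are $t=6mB+8(m-1)$ triangles.

\subsubsection{Proof of Correctness}

\begin{lemma}\label{lem:packing}
The puzzle $P$ is solvable if and only if the $a_j$ can be divided into $m$ groups of sum $B$.
\end{lemma}
\begin{proof}
Suppose that such groups exist. The right side of a bin runs $B$ times through $0,1,2,0$, and the right side of the $j$th item strip does so $a_j$ times. Glue the right sides of the items of each group, one after another, along the right side of one bin. Each gluing attaches a disk along a boundary arc, so the result is a disk. On its boundary, each item contributes only its first and last rungs, which read $0,z,0$. After replacing each of these detours by $0$, the boundary is the closed walk
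\[
z,0,\ (z,1,2,0)^{m-1},\ z,\ (0,2,1,z)^{m-1}.
\]
Here we traverse the first rung, the right side, the last rung, and then the left side backwards. Replacing the initial $z,0,z$ by $z$ leaves a palindrome, which can be reduced from its middle. By Lemma~\ref{lem:fold}, the puzzle is solvable.

Conversely, take an assembly that yields a sphere. The boundaries of the strips form a multigraph $Q$ on this sphere, and the faces of $Q$ are the interiors of the strips. Assign a \defn{rise} to each traversal of an edge of $Q$, according to its colors:
\[
0\to1:\ -1,\qquad 1\to0:\ +1,\qquad 1\to2:\ +1,\qquad 2\to1:\ -1,
\]
and $0$ in all other cases. By Table~\ref{tab:blocks}, both sides of a turn have total rise $0$, and both sides of a step have total rise $1$. The rung $(z,0)$ has rise $0$. So the total rise around every face is zero. As the faces are disks and the sphere is simply connected, there is a \defn{height} function $V(Q)\to\Z$ whose increase along each edge is the rise.

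Call an edge of $Q$ \defn{marked} if its colors are $0$ and $1$, and let its height be that of its endpoint of color $0$. Orient all faces coherently. For a face $D$ and an integer $h$, let $\mu_h(D)$ be the number of times the boundary of $D$ traverses a marked edge of height $h$ from $0$ to $1$, minus the number of times it does so from $1$ to $0$. Every edge is traversed once in each direction, so
\begin{equation}\label{eq:balance}
\sum_D\mu_h(D)=0\qquad\text{for every } h.
\end{equation}

Marked edges occur only on the right sides of turns, one in each turn. So the $j$th item strip has $\mu_h=\pm a_j$ at a single height $h=h_j$, and $\mu_h=0$ at all other heights. The bins of the main strip lie at $m$ different heights, since each step has rise $1$, and the main strip has $\mu_h=\pm B$ at each of them. By~\eqref{eq:balance}, for each of these $m$ heights $h$, the items with $h_j=h$ have total size at least $B$. The total size of all items is $mB$. Hence these $m$ groups contain all items, and each has sum exactly $B$.
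\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
SN is in NP, since a smallest planar detachment has polynomial size. The graph $G(P)$ is built in polynomial time. By Lemmas~\ref{lem:puzzle} and~\ref{lem:packing}, the packing instance has a solution if and only if
\[
\spl(G(P))\le t/2-2=3mB+4m-6.
\]
Deleting the four colors from $G(P)$ leaves one path for each strip, alternating between triangles and ties. For each edge of these paths, in order, take the bag consisting of its two ends and the four colors. This is a path decomposition of width five.
\end{proof}

\subsection{Graphs of Bounded Vertex Cover Number}\label{sec:cover}

In this subsection, $R(i,y)$ is a relation between positive integers $i$ and binary strings $y$ that is decidable in time polynomial in $i+|y|$. We call $y$ a \defn{witness} for $i$ if $R(i,y)$ holds. The length of a witness is not bounded in terms of $i$, so the existence of a witness may be undecidable. All constants below may depend on $R$.

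\subsubsection{Main Ideas of the Reduction}

If a puzzle $P$ has no ties, then its colors form a vertex cover of $G(P)$, and triangles with the same colors are twins. We may thus use any number of triangles of each kind without raising the parameter. In this case $\lin(G(P))=t/2$, and Lemma~\ref{lem:puzzle} says that
\begin{equation}\label{eq:four}
\ex(G(P))\ge 4,\quad\text{with equality if and only if $P$ is solvable.}
\end{equation}

We take the kinds of triangles from a simplicial complex. One special triangle is supplied once, and the others are supplied many times. A sphere then shows that the boundary of the special triangle is contractible in the rest of the complex. Conversely, a contraction gives a sphere, and surplus triangles do no harm by~\eqref{eq:monotone}. What we need is a short loop that is contractible exactly when $i$ has a witness, by a contraction of size polynomial in the length of the witness.

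\subsubsection{From Witnesses to Words}

The next lemma first turns the search for a witness into a subgroup membership question. It then uses Boone's classical device of a commuting letter to turn that question into a word.

\begin{lemma}\label{lem:group}
There are a finitely presented group $\Gamma$ and nonempty, cyclically reduced words $w_1,w_2,\dots$, where $w_i$ has length $O(i)$ and is computable in time polynomial in $i$, with the following properties.
\begin{enumerate}
\item If $y$ is a witness for $i$, then $w_i=1$ in $\Gamma$, and $w_i$ has area polynomial in $i+|y|$.
\item If $w_i=1$ in $\Gamma$, then $i$ has a witness.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the free group on the letters $\mathtt{0}$ and $\mathtt{1}$, with identity $\varepsilon$. We regard binary strings as elements of $Y$. Let $\Omega=\{0,1\}\times\Z\times Y$, and call the first coordinate of a point $(\ell,j,y)\in\Omega$ its level. Define five permutations of $\Omega$.
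\begin{itemize}
\item The permutations $\alpha_0$ and $\alpha_1$ multiply $y$ on the right by $\mathtt{0}$ and by $\mathtt{1}$.
\item The permutation $\sigma$ adds one to $j$ on level $0$, and fixes level $1$.
\item The permutation $\kappa$ switches the level if $j\ge1$ and $y$ is a witness for $j$, and fixes all other points.
\item The permutation $\varphi$ always switches the level.
\end{itemize}
The free group $F$ on these five symbols acts on $\Omega$ from the left. Let $F_0$ be the subgroup generated by $\alpha_0,\alpha_1,\sigma,\kappa$. Put $\omega_0=(0,0,\varepsilon)$, and for $i\ge 1$ put $\omega_i=\varphi\sigma^i\omega_0=(1,i,\varepsilon)$.

Consider the semidirect product $\bigl(\bigoplus_{\Omega}\Z/2\bigr)\rtimes F$. We write $\delta_\omega$ for the generator of the summand at $\omega$, so that $g\delta_\omega g^{-1}=\delta_{g\omega}$ for $g\in F$. Let $\Lambda$ be the subgroup generated by $F$ and $\delta=\delta_{\omega_0}$. A word $g_0\delta^{\pm1}g_1\cdots\delta^{\pm1}g_q$, with all $g_j\in F$, is trivial in $\Lambda$ if and only if $g_0\cdots g_q$ is trivial in $F$ and every point occurs an even number of times in the list
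\[
g_0\omega_0,\quad g_0g_1\omega_0,\quad\dots,\quad g_0\cdots g_{q-1}\omega_0 .
\]
For every point $(\ell,j,y)$ met while computing this list, $|j|+|y|$ is at most the length of the word. So the word problem of $\Lambda$ can be solved in polynomial time.

By Theorem~\ref{thm:bors}, $\Lambda$ is a subgroup of a finitely presented group $\Gamma_0$ with polynomial Dehn function. Choose a finite presentation of $\Gamma_0$ whose generators include the six generators of $\Lambda$. Let $C$ be the subgroup generated by $\alpha_0,\alpha_1,\sigma,\kappa,\delta$. We obtain $\Gamma$ by adding a generator $s$ and five relators saying that $s$ commutes with these five elements. Put
\[
d_i=\varphi\,\sigma^i\,\delta\,\sigma^{-i}\varphi^{-1}
\qquad\text{and}\qquad
w_i=s\,d_i\,s^{-1}d_i^{-1}.
\]
The word $d_i$ represents $\delta_{\omega_i}$, and $w_i$ is cyclically reduced.

Suppose that $y$ is a witness for $i$. Let $\alpha_y$ be the word of length $|y|$ in $\alpha_0,\alpha_1$ that multiplies the last coordinate by $y$. The word $g=\alpha_y^{-1}\kappa\,\alpha_y\sigma^i$ moves $\omega_0$ through $(0,i,\varepsilon)$, $(0,i,y)$ and $(1,i,y)$ to $\omega_i$. Hence the word $d'=g\delta g^{-1}$ equals $d_i$ in $\Gamma_0$. Both words have length $O(i+|y|)$, so $d_i^{-1}d'$ has area polynomial in $i+|y|$. At twice this cost, we can replace both occurrences of $d_i$ in $w_i$ by $d'$. The word $d'$ uses only generators of $C$, so $s\,d's^{-1}d'^{-1}$ has area at most the length of $d'$. This proves the first property.

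Suppose that $w_i=1$ in $\Gamma$. By Lemma~\ref{lem:britton}, we have $\delta_{\omega_i}\in C$. Let $O\subseteq\Omega$ consist of all points of level $0$ and all points $(1,j,y)$ such that $j\ge1$ has some witness. This set contains $\omega_0$ and is invariant under $F_0$. Therefore $C\subseteq\bigl(\bigoplus_{O}\Z/2\bigr)\rtimes F_0$. It follows that $\omega_i\in O$, which means that $i$ has a witness.
\end{proof}

\subsubsection{From Words to Puzzles}

Let $Z$ be the presentation complex of $\Gamma$, and let $Z_i$ be obtained from it by attaching one more polygon $D$ along $w_i$. The second barycentric subdivision $K_i$ of $Z_i$ is a simplicial complex with $O(i)$ simplices. Fix a triangle $\Delta^*$ of $K_i$ that lies in $D$.

A \defn{pattern} $\beta$ assigns a number $\beta(\Delta)\in\{0,1,2\}$ to each triangle $\Delta\ne\Delta^*$ of $K_i$. For a pattern $\beta$ and an integer $N\ge 0$, we define a puzzle $P(i,\beta,N)$ without ties. It contains one copy of $\Delta^*$, and it contains $2N+\beta(\Delta)$ copies of each $\Delta$ with $\beta(\Delta)\neq0$. The colors of a triangle are its vertices in $K_i$. Thus a pattern records which triangles are used, and with which parity.

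\begin{lemma}\label{lem:search}
There is a constant $c$ such that, for every $i$, there are at most $2^{ci}$ patterns, each puzzle $P(i,\beta,N)$ has at most $ci$ colors and can be built in time polynomial in $i+N$, and the following hold.
\begin{enumerate}
\item If $y$ is a witness for $i$, then there is a pattern $\beta$ such that $P(i,\beta,N)$ is solvable for all $N\ge(i+|y|+1)^c$.
\item If some $P(i,\beta,N)$ is solvable, then $i$ has a witness.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounds on size and time hold because $K_i$ has $O(i)$ simplices.

Let $y$ be a witness for $i$. By Lemma~\ref{lem:group}, if $c$ is large enough, then $w_i$ has area at most $A=(i+|y|+1)^c$. Regard the plane multigraph of Lemma~\ref{lem:vk} as a cell decomposition of the sphere. Its labels define a map from the sphere to $Z_i$ that sends every open cell homeomorphically onto an open cell. The outer face is sent to $D$, and the at most $A$ other faces are sent to polygons of $Z$. Subdivide the sphere barycentrically twice, and color each vertex by its image in $K_i$. This exhibits a solvable puzzle that contains $\Delta^*$ exactly once and every other triangle of $K_i$ at most $A$ times.

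Let $\beta(\Delta)=0$ if $\Delta$ does not occur in this puzzle, and otherwise let $\beta(\Delta)\in\{1,2\}$ have the parity of its number of copies. For $N\ge A$, we obtain $P(i,\beta,N)$ by repeatedly adding two copies of a triangle that is already present. By~\eqref{eq:monotone} and~\eqref{eq:four}, the puzzle stays solvable.

Conversely, suppose that an assembly of $P(i,\beta,N)$ yields a sphere. Map each of its triangles linearly onto the corresponding triangle of $K_i$. Since $K_i$ is simplicial, sides with the same colors are sent to the same edge, so we get a continuous map from the sphere to $Z_i$. Remove the interior of the single copy of $\Delta^*$ from the sphere, and let $p$ be an interior point of $\Delta^*$. What remains of the sphere is a disk whose image avoids $p$. So the boundary of $\Delta^*$ is contractible in $Z_i\setminus\{p\}$.

The space $Z_i\setminus\{p\}$ deformation retracts onto $Z$. The boundary of $\Delta^*$ winds once around $p$ in the polygon $D$, so it is freely homotopic in $Z_i\setminus\{p\}$ to the loop $w_i^{\pm1}$. Hence $w_i=1$ in $\Gamma$, and $i$ has a witness by Lemma~\ref{lem:group}.
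\end{proof}

\subsubsection{Proof of Correctness}

By Lemma~\ref{lem:puzzle}, one call to an algorithm for SN-VC, with parameter at most $ci$, decides whether $P(i,\beta,N)$ is solvable.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
For parts 1 and 3, number the nondeterministic machines by their binary encodings. Let $R(i,y)$ hold if $y$ encodes the list of transitions of an accepting run of the $i$th machine on the empty input.

\emph{Part 1.} Let $(M,n)$ be an instance of \pHalt, where $M$ has number $i$. A run of at most $n$ steps has an encoding of length at most $n'$, where $n'$ is polynomial in $i+n$. Put $N=(i+n'+1)^c$, and test $P(i,\beta,N)$ for every pattern $\beta$.

If none of these puzzles is solvable, then by the first part of Lemma~\ref{lem:search} the machine does not accept within $n$ steps, and we answer no. Otherwise, by the second part, $M$ has some accepting run. We find a shortest one by breadth-first search and compare its length with $n$. The time for this search depends only on $M$. The number of calls to SN-VC and their parameters are bounded in terms of $M$, and the graphs have size $(i+n)^{O(1)}$. So a uniform XP or uniform FPT algorithm for SN-VC gives one of the same kind for \pHalt.

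\emph{Part 2.} Suppose that SN-VC can be solved in time $f(k)n^{O(1)}$, with $f$ computable and nondecreasing, and let $L\in\mathrm{NP}$. Choose a strictly increasing, time-constructible function $\tau$ with $\tau(i)\ge 2^if(i^2)$. Let $R(i,y)$ hold if $|y|\ge\tau(i)$ and $y$ is a padded NP-certificate for $1^{\tau(i)}\in L$. This relation is decidable in time polynomial in $i+|y|$, because the computation of $\tau(i)$ can be stopped as soon as it has run long enough to show that $\tau(i)>|y|$.

Now $i$ has a witness if and only if $1^{\tau(i)}\in L$, and in that case it has one of length $\tau(i)^{O(1)}$. By Lemma~\ref{lem:search}, we can decide whether $1^{\tau(i)}\in L$ by testing at most $2^{ci}$ puzzles of size $\tau(i)^{O(1)}$. For $i\ge c$ the parameter is at most $i^2$, so this takes time
\[
2^{ci}\,f(i^2)\,\tau(i)^{O(1)}=\tau(i)^{O(1)}.
\]
The set $W=\{1^{\tau(i)}:i\ge c\}$ is infinite and in P. We have shown that $W\cap L$ and $W\setminus L$ are in P, and one of them is infinite. So $L$ is not P-bi-immune.

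\emph{Part 3.} Suppose that $\theta\le h$ for a computable function $h$. Given $i$, put $T=h(ci)$, which is safe for $ci$. For every pattern $\beta$ and every $N\ge T$, the graphs of $P(i,\beta,N)$ and $P(i,\beta,T)$ have the same truncation at $T$, and hence the same excess. By~\eqref{eq:four}, one of these puzzles is solvable if and only if the other is. By Lemma~\ref{lem:search}, the $i$th machine therefore accepts the empty input if and only if $P(i,\beta,T)$ is solvable for some $\beta$. This can be checked by exhaustive search, which contradicts the undecidability of the halting problem.
\end{proof}

\section{Conclusion}

We have shown that the splitting number is NP-hard to compute on graphs of pathwidth five. On graphs of any fixed vertex cover number it can be computed in linear time, but combining these algorithms into one is equivalent to the existence of a p-optimal proof system. We leave the following questions open:
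\begin{itemize}
\item whether the splitting number can be computed in polynomial time on graphs of treewidth three or four (graphs of treewidth two are planar);
\item whether Theorem~\ref{thm:linear} extends to graphs of bounded treedepth, which cannot contain the long strips of Section~\ref{sec:pathwidth}.
\end{itemize}
Our reductions only separate a value from the next larger one, so they also leave room for an approximation scheme on graphs of bounded treewidth.

\begin{thebibliography}{99}

\bibitem{ALS}
S.~Arnborg, J.~Lagergren, and D.~Seese.
Easy problems for tree-decomposable graphs.
\emph{Journal of Algorithms}, 12(2):308--340, 1991.

\bibitem{BPR}
J.~Baumann, M.~Pfretzschner, and I.~Rutter.
Parameterized complexity of vertex splitting to pathwidth at most 1.
arXiv:2302.14725, 2023.

\bibitem{BKKNS}
R.~van Bevern, I.~Kanj, C.~Komusiewicz, R.~Niedermeier, and M.~Sorge.
The role of twins in computing planar supports of hypergraphs.
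\emph{Journal of Graph Algorithms and Applications}, 28(1), 2024.

\bibitem{BORS}
J.-C.~Birget, A.~Yu.~Ol'shanskii, E.~Rips, and M.~V.~Sapir.
Isoperimetric functions of groups and computational complexity of the word problem.
\emph{Annals of Mathematics}, 156(2):467--518, 2002.

\bibitem{CF09}
Y.~Chen and J.~Flum.
A logic for PTIME and a parameterized halting problem.
In \emph{Proceedings of LICS}, 2009. Also ECCC report TR08-083.

\bibitem{CF10}
Y.~Chen and J.~Flum.
On optimal proof systems and logics for PTIME.
ECCC report TR10-008, 2010.

\bibitem{CFslice}
Y.~Chen and J.~Flum.
On slicewise monotone parameterized problems and optimal proof systems for TAUT.
In \emph{Proceedings of CSL}, 2010.

\bibitem{CF12}
Y.~Chen and J.~Flum.
From almost optimal algorithms to logics for complexity classes via listings and a halting problem.
\emph{Journal of the ACM}, 59(4), 2012.

\bibitem{CMY}
Y.~Chen, M.~M\"uller, and K.~Yokoyama.
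A parameterized halting problem, $\Delta_0$ truth and the MRDP theorem.
arXiv:2211.06121, 2022.

\bibitem{CH}
\'E.~Colin de Verdi\`ere and P.~Hlin\v{e}n\'y.
A unified FPT framework for crossing number problems.
In \emph{Proceedings of ESA}, 2025.

\bibitem{Dickson}
L.~E.~Dickson.
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors.
\emph{American Journal of Mathematics}, 35(4):413--422, 1913.

\bibitem{Eppstein}
D.~Eppstein, P.~Kindermann, S.~Kobourov, G.~Liotta, A.~Lubiw, A.~Maignan, D.~Mondal, H.~Vosoughpour, S.~Whitesides, and S.~Wismath.
On the planar split thickness of graphs.
\emph{Algorithmica}, 80(3):977--994, 2018.

\bibitem{FFM}
L.~Faria, C.~M.~H.~de Figueiredo, and C.~F.~X.~de Mendon\c{c}a.
Splitting number is NP-complete.
\emph{Discrete Applied Mathematics}, 108:65--83, 2001.

\bibitem{FS}
A.~Firbas and M.~Sorge.
On the complexity of establishing hereditary graph properties via vertex splitting.
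In \emph{Proceedings of ISAAC}, LIPIcs 322, 30:1--30:15, 2024.

\bibitem{GJ}
M.~R.~Garey and D.~S.~Johnson.
\emph{Computers and Intractability}.
W.~H.~Freeman, 1979.

\bibitem{HJR}
N.~Hartsfield, B.~Jackson, and G.~Ringel.
The splitting number of the complete graph.
\emph{Graphs and Combinatorics}, 1:311--329, 1985.

\bibitem{HK}
P.~Hlin\v{e}n\'y and L.~Khazaliya.
Crossing number is NP-hard for constant path-width (and tree-width).
In \emph{Proceedings of ISAAC}, 2024.

\bibitem{HS}
P.~Hlin\v{e}n\'y and A.~Sankaran.
Exact crossing number parameterized by vertex cover.
In \emph{Proceedings of Graph Drawing}, 2019.

\bibitem{JR}
B.~Jackson and G.~Ringel.
The splitting number of complete bipartite graphs.
\emph{Archiv der Mathematik}, 42:178--184, 1984.

\bibitem{KLMT}
O.~Kharlampovich, I.~G.~Lysenok, A.~G.~Myasnikov, and N.~W.~M.~Touikan.
The solvability problem for quadratic equations over free groups is NP-complete.
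\emph{Theory of Computing Systems}, 47:250--258, 2010.

\bibitem{KP}
J.~Kraj\'{\i}\v{c}ek and P.~Pudl\'ak.
Propositional proof systems, the consistency of first order theories and the complexity of computations.
\emph{Journal of Symbolic Logic}, 54(3):1063--1079, 1989.

\bibitem{LS}
R.~C.~Lyndon and P.~E.~Schupp.
\emph{Combinatorial Group Theory}.
Springer, 1977.

\bibitem{NSTVWW}
M.~N\"ollenburg, M.~Sorge, S.~Terziadis, A.~Villedieu, H.-Y.~Wu, and J.~Wulms.
Planarizing graphs and their drawings by vertex splitting.
\emph{Journal of Computational Geometry}, 16(1):333--372, 2025.

\bibitem{UW}
A.~Ushakov and C.~Weiers.
Quadratic equations in the lamplighter group.
arXiv:2401.08589, 2024.

\end{thebibliography}

\end{document}
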